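\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\I}{\infty}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[$H^{-1/2}$ stability and gKdV]
{Stability in $H^{-1/2}$ and a short proof of the unconditional well-posedness
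of periodic generalized KdV type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Molinet and Tanaka proved that the equation $\p_tu+Lu+\p_xf(u)=0$, where $L$ is
dispersive of order $\al+1\in[2,3]$ and $f$ is entire, is unconditionally locally
well-posed in $H^s(\T)$ when $s\ge1-\frac\al4$ and $s>\frac12$. We give a short,
self-contained proof of this theorem, which only requires $f$ to be smooth. It
rests on one estimate, a Lipschitz bound in $H^{-1/2}(\T)$ for the difference of
two solutions. In that norm the energy identity contains a single type of
frequency interaction, and $f$ need not be expanded in a power series. The a
priori estimate follows by comparing a solution with its own translates in time.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the Cauchy problem
\begin{align}
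  \p_tu+Lu+\p_x(f(u))&=0,\qquad (t,x)\in\R\times\T,\label{eq1}\\
  u(0,x)&=u_0(x),\label{initial}
\end{align}
on $\T=\R/2\pi\Z$. We fix $\al\in[1,2]$ and make the following assumptions.

\begin{hyp}\label{hyp1}
The operator $L$ has symbol $-ip(\xi)$, where $p$ is real, odd, of class $C^1$ on
$\R$ and of class $C^2$ away from the origin. There is $\xi_0>0$ such that
$p'(\xi)\sim\xi^\al$ and $p''(\xi)\sim\xi^{\al-1}$ on $[\xi_0,\I[$.
\end{hyp}

\begin{hyp}\label{hyp2}
The function $f:\R\to\R$ is of class $C^\I$.
\end{hyp}

The main examples are the generalized Korteweg--de Vries equation, for which
$p(\xi)=\xi^3$, and the generalized Benjamin--Ono equation, for which
$p(\xi)=\xi|\xi|$.

The classical energy method solves such equations in $H^s$ for $s>3/2$ (see
\cite{ABFS89}). For $p(\xi)=\xi^3$ and polynomial $f$, Colliander, Keel,
Staffilani, Takaoka and Tao \cite{CKSTT04} reached $H^{1/2}(\T)$ by a contraction
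argument in the spaces of Bourgain \cite{B93}. Under Hypothesis \ref{hyp1}, and
for entire $f$, Molinet and Tanaka obtained unconditional well-posedness first
for $s\ge1-\frac{\al}{2(\al+1)}$ in \cite{MT22}, and then for $s\ge1-\frac\al4$,
$s>\frac12$, in \cite{MT}. Shin \cite{Shin} later lowered the threshold for
well-posedness when $p(\xi)=\xi|\xi|^\al$, $\frac32<\al<2$ and $f$ is a
polynomial, and the result on the real line was improved in \cite{MT25}.

Our purpose is to simplify the proof of the main theorem of \cite{MT}. That proof
expands $f$ in a power series and establishes two multilinear energy estimates,
one for a solution in a weighted $H^s$ norm and one for a difference in
$H^{s-1}$. Each is split into cases according to the four largest frequencies.
The cases call for commutator estimates, for bilinear estimates with symbols, and
for several arguments from \cite{MT22}. We replace them by one trilinear
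estimate, using three observations.

First, the difference $w$ of two solutions satisfies $\p_tw+Lw+\p_x(aw)=0$ with a
real coefficient $a$. If $w$ has mean zero and $W$ is its part with positive
frequencies, then
\[
  \frac{d}{dt}\|w\|_{H^{-1/2}}^2=-4\im\int_\T aW^2\,dx .
\]
The two frequencies of $W$ have the same sign. Hence there is no commutator to
exploit, and the resonance function is large by the convexity of $p$.

Second, $a$ is an average of functions $f'(z)$, with $z$ a convex combination of
the two solutions. We only need to know that $f'(z)$ is small away from the curve
$\tau=p(\xi)$. This follows from the mean value theorem and from the $L^4$
modulus of continuity of $z$ in space and time (Lemma \ref{lem_comp}).

Third, $u(\cdot+h)$ is a solution whenever $u$ is. The bound for differences
therefore propagates regularity in time, which the equation turns into regularity
in space (Proposition \ref{prop_apri}). No energy estimate in $H^s$ is needed at
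low regularity.

These steps have precedents. The space $H^{-1/2}$ was singled out by Ifrim and
Tataru \cite{IT19} for the linearized Benjamin--Ono equation. Polynomial
coefficients are treated as a single factor with some regularity in modulation in
\cite{CKSTT04}, and the use of modulations inside an energy estimate is due to
Molinet and Vento \cite{MV15}. Exchanging time derivatives for space derivatives
goes back to Kato \cite{Kato87} and, for fractional orders, to Pecher
\cite{Pecher}. Deducing regularity from stability and translation invariance is
familiar for conservation laws \cite{Kru}. Our bilinear estimate is a version of
those of \cite{MT}, and we prove it directly. Like them, it uses time intervals
whose length depends on the frequency, following \cite{BGT04,KT03,H12}. The final
limiting argument is that of Bona and Smith \cite{BS75}, written with frequency
envelopes as in \cite{Tao04,ABITZ}.

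We use the same notions of solution and of well-posedness as \cite{MT}. The
second one originates in \cite{Kato95}.

\begin{defn}
Let $s>1/2$. A function $u\in L^\I(]0,T[;H^s(\T))$ is a solution with datum
$u_0\in H^s(\T)$ if, for all $\varphi\in C_c^\I(]-T,T[\times\T)$,
\[
  \int_0^T\!\!\int_\T\big[(\p_t\varphi+L\varphi)u+\p_x\varphi\,f(u)\big]\,dx\,dt
  +\int_\T\varphi(0)u_0\,dx=0 .
\]
\end{defn}

\begin{defn}
The problem \eqref{eq1}--\eqref{initial} is unconditionally locally well-posed in
$H^s(\T)$ if for each $R>0$ there is $T>0$ with the following properties. Every
$u_0$ with $\|u_0\|_{H^s}\le R$ has a solution $u\in C([0,T];H^s(\T))$, there is
no other solution in $L^\I(]0,T[;H^s(\T))$, and $u_0\mapsto u$ is continuous from
this ball into $C([0,T];H^s(\T))$.
\end{defn}

\begin{thm}[Unconditional well-posedness]\label{theo1}
Assume Hypotheses \ref{hyp1}--\ref{hyp2}. Let $s_0=1-\frac\al4$ if $1\le\al<2$,
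and let $s_0$ be any number in $]\frac12,\frac34]$ if $\al=2$. Then
\eqref{eq1}--\eqref{initial} is unconditionally locally well-posed in $H^s(\T)$
for every $s\ge s_0$. The solution exists at least up to the time
$g(\|u_0\|_{H^{s_0}})$, where $g$ is a smooth, positive, decreasing function
determined by $L$, $f$ and $s_0$.
\end{thm}

\begin{rem}
This covers the whole range $s\ge1-\frac\al4$, $s>\frac12$, of
\cite[Theorem 1.1]{MT}, including the endpoint, and removes the analyticity of
$f$. The statement in \cite{MT} expresses the lifespan through the
$H^{1-\al/4}$ norm. For $\al=2$ this has to be read as the $H^{\frac12+}$ norm:
that is what is proved in \cite[Section 6.1]{MT}, and it is how the corresponding
result is stated in \cite[Theorem 1.1]{MT25}. We do not claim a lifespan
depending only on the $H^{1/2}$ norm.
\end{rem}

Section \ref{sec_not} fixes the notation and lists the classical facts that we
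use. The bilinear estimate is proved in Section \ref{sec_bil} and the estimate for
differences in Section \ref{sec_diff}. Section \ref{sec_apri} derives the a priori
bounds from it, and Section \ref{sec_lwp} completes the proof of Theorem
\ref{theo1}. The Appendix recalls the proofs of two of the classical facts.

\section{Notation, Function Spaces and Basic Estimates}\label{sec_not}

\subsection{Notation}

We write $s_0=\frac12+\de$ and $\beta=s_0-\frac\de2=\frac{1+\de}2$, so that
\begin{equation}\label{delta}
  0<\de\le\tfrac14,\qquad 1-\tfrac\al2\le2\de,\qquad 0<\beta<1 .
\end{equation}
Constants implied by $\lesssim$ may depend on $p$, on $s_0$ and on the Sobolev
exponents involved. A constant $C_A$ may also depend on $A$ and on the nonlinear
function under consideration.

The circle has total mass one, $\hat u$ is the Fourier transform in $x$, and
$\F u$ is the Fourier transform in $(t,x)$. We set $\LR\xi=\max(1,|\xi|)$ and
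$\|u\|_{H^\sigma}^2=\sum_\xi\LR\xi^{2\sigma}|\hat u(\xi)|^2$. Hypothesis
\ref{hyp1} gives
\begin{equation}\label{sizep}
  |p'(\xi)|\lesssim\LR\xi^\al,\qquad 1+|p(\xi)|\sim\LR\xi^{1+\al}.
\end{equation}
Let $U(t)=e^{-tL}$ and $\D=\p_t+L$. Their symbols are $e^{itp(\xi)}$ and
$i(\tau-p(\xi))$.

The letters $K,M,N$ range over $\{1,2,4,\dots\}$. We denote by $u_N=P_Nu$ the
sharp projection onto the \emph{positive} frequencies $N\le\xi<2N$, and by
$\Pi_K$ the projection onto $|\xi|<K$. A real function is thus equal to
$\hat u(0)+2\re\sum_Nu_N$. Finally, we fix an even Schwartz function $\phi$ on
$\R$ whose Fourier transform $\hat\phi$ takes values in $[0,1]$, equals $1$ on
$[-\frac12,\frac12]$ and is supported in $[-1,1]$. Then $\int\phi=1$, and
$\phi\gtrsim1$ on $[-1,1]$.

\subsection{Function Spaces}

For a closed interval $J$ and $\sigma\in\R$, let $Y^\sigma(J)$ be the space
defined by the norm
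\[
  \|u\|_{Y^\sigma(J)}=\|u\|_{L^\I(J;H^\sigma)}+\|\D u\|_{L^\I(J;H^{\sigma-1})}.
\]
The subscript $T$, as in $Y^\sigma_T$ or $L^q_TH^\sigma$, means that $J=[0,T]$. If
$u\in Y^\sigma(J)$, then $U(-t)u(t)$ is Lipschitz with values in $H^{\sigma-1}$.
Consequently Duhamel's formula holds, $u\in C(J;H^{\sigma'})$ for
$\sigma'<\sigma$, and $\|u(t)\|_{H^\sigma}\le\|u\|_{L^\I(J;H^\sigma)}$ for every
$t\in J$. We measure dyadic pieces by
\[
  [u]_{N,J}=\bigg(\int_J\big(\|u_N(t)\|_{L^2}
  +N^{-1}\|\D u_N(t)\|_{L^2}\big)^4dt\bigg)^{\frac14}.
\]
Since $\ell^2\subset\ell^4$,
\begin{equation}\label{l4}
  \sum_N\big(N^\sigma[u]_{N,J}\big)^4\lesssim|J|\,\|u\|_{Y^\sigma(J)}^4 .
\end{equation}

Let $\chi\in C_c^\I(]-1,2[)$ be real and equal to $1$ on $[0,1]$. For $T\le1$ and
$u\in Y^\sigma_T$ we put
\begin{equation}\label{ext}
  \tilde u(t)=\chi(t)U(t-t_*)u(t_*),
\end{equation}
where $t_*$ is the point of $[0,T]$ nearest to $t$ (compare \cite{MN08}). This
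extension is real if $u$ is, and
$\D\tilde u=\1_{[0,T]}\D u+\chi'(t)U(t-t_*)u(t_*)$. Hence
$\|\tilde u\|_{Y^\sigma(\R)}\lesssim\|u\|_{Y^\sigma_T}$, uniformly in $T$.

\subsection{Basic Estimates}

We use Bernstein's inequality
$\|u_N\|_{L^{q_2}}\lesssim N^{1/q_1-1/q_2}\|u_N\|_{L^{q_1}}$ for $q_1\le q_2$, the
embedding $H^{s_0}\subset L^\I$, and Moser's estimate
\cite[Chapter 13, \S10]{Taylor}: for smooth $\Phi$, real $u$ and $r>1/2$,
\begin{equation}\label{moser}
  \|\Phi(u)\|_{H^r}\le C(\Phi,r,\|u\|_{L^\I})\,(1+\|u\|_{H^r}).
\end{equation}
In particular, a solution $u$ on $[0,T]$ belongs to $Y^{s_0}_T$ and satisfies
$u(0)=u_0$. Moreover, for $r\ge s_0$,
\begin{equation}\label{solY}
  \|u\|_{Y^r_T}\le C_A(1+\|u\|_{L^\I_TH^r})
  \qquad\text{if }\|u\|_{L^\I_TH^{s_0}}\le A .
\end{equation}
The next two lemmas are standard and do not involve dispersion. See the Appendix.

\begin{lem}\label{lem_prod}
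One has $\|ab\|_{H^{-1/2}}\lesssim\|a\|_{H^{s_0}}\|b\|_{H^{-1/2}}$.
\end{lem}

\begin{lem}\label{lem_smooth}
Every $u_0\in H^\I(\T)$ has a solution $u\in C([0,T^*[;H^\I(\T))$ such that either
$T^*=\I$ or $\|u(t)\|_{H^2}$ is unbounded on $[0,T^*[$. For each integer $k\ge2$,
\begin{equation}\label{classical}
  \frac{d}{dt}\|u\|_{H^k}^2\le
  C(k,\|u\|_{L^\I})\,\|\p_xu\|_{L^\I}\|u\|_{H^k}^2 .
\end{equation}
\end{lem}

\section{A Refined Bilinear Strichartz Estimate}\label{sec_bil}

The two results of this section are the following. The first plays the role of
\cite[Propositions 3.1 and 3.2]{MT}, but we need it only for positive frequencies
and without a symbol.

\begin{prop}\label{prop_bil}
Let $M\le N$, let $J$ be a compact interval with $|J|\ge1/N$, and let
$u,v\in Y^\sigma(J)$ for some $\sigma$. Then
\begin{equation}\label{bil}
  \|u_Nv_M\|_{L^2(J\times\T)}\lesssim M^\de\,[u]_{N,J}\,[v]_{M,J}.
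\end{equation}
In particular,
\begin{equation}\label{L4}
  \|u_N\|_{L^4(J\times\T)}\lesssim N^{\de/2}[u]_{N,J}.
\end{equation}
\end{prop}

\begin{cor}\label{cor_mod}
Let $z\in Y^{s_0}(\R)$ be real and vanish for $t\notin[-1,2]$. There is a
non-negative sequence $(\om_M)$ with
$\|\om\|_{\ell^4}\lesssim\|z\|_{Y^{s_0}(\R)}$ such that, for all $M$ and all
$h,y\in\R$,
\begin{equation}\label{mod}
  \|z(\cdot+h,\cdot+y)-z\|_{L^4(\R\times\T)}
  \lesssim\big(1+M^{1+\al}|h|+M|y|\big)M^{-\beta}\om_M .
\end{equation}
\end{cor}

We begin with a counting argument of the kind used in \cite{B93,MT}.

\begin{lem}\label{lem_count}
Let $M\le N$, $\xi\in\Z$, $\tau\in\R$ and $\lambda(k)=p(k)+p(\xi-k)$. The set
\[
  E=\{k\in\R:\ M\le k<2M,\ N\le\xi-k<2N,\ |\lambda(k)-\tau|\le N\}
\]
contains $O(M^{2\de})$ integers.
\end{lem}

\begin{proof}
This is trivial if $M\le\xi_0$, so let $M>\xi_0$. We work on the interval defined
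by the first two conditions. If $M\le N/4$, then
$-\lambda'(k)=\int_k^{\xi-k}p''\ge\int_{N/2}^Np''\gtrsim N$, and $E$ has length
$O(1)$. If $M\ge N/2$, we use $\lambda''\gtrsim N^{\al-1}$. By convexity, $E$ is a
union of at most two intervals, and $[k-\ell,k+\ell]\subset E$ implies
\[
  N^{\al-1}\ell^2\lesssim\lambda(k+\ell)+\lambda(k-\ell)-2\lambda(k)\le4N .
\]
Thus $\ell\lesssim N^{1-\al/2}\lesssim M^{2\de}$ by \eqref{delta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_bil}]
Let $I$ be an interval with center $t_I$ and $1/N\le|I|\le2/N$. For
$\varphi,\psi\in L^2(\T)$, the $\xi$-th Fourier coefficient of
$U(t)\varphi_N\,U(t)\psi_M$ is $\sum_kc_ke^{it\lambda(k)}$, where
$c_k=\hat\varphi_N(\xi-k)\hat\psi_M(k)$. We multiply it by $\phi(N(t-t_I))$ and
use Plancherel's theorem, the Cauchy--Schwarz inequality and Lemma
\ref{lem_count}:
\[
  \int_I\Big|\sum_kc_ke^{it\lambda(k)}\Big|^2dt
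  \lesssim\frac1{N^2}\int_\R\Big(\sum_k|c_k|\,
  \hat\phi\Big(\frac{\tau-\lambda(k)}N\Big)\Big)^2d\tau
  \lesssim\frac{M^{2\de}}N\sum_k|c_k|^2 .
\]
Summing over $\xi$ gives
\begin{equation}\label{free}
  \|U(t)\varphi_N\,U(t)\psi_M\|_{L^2(I\times\T)}
  \lesssim N^{-\frac12}M^\de\|\varphi_N\|_{L^2}\|\psi_M\|_{L^2}.
\end{equation}
Now let $I\subset J$. Averaging Duhamel's formula over all initial times in $I$,
we find, for $t\in I$,
\[
  u_N(t)=\int_IU(t-t')\big[\,|I|^{-1}u_N(t')+\kappa(t,t')\D u_N(t')\big]\,dt',
\]
with a scalar kernel $|\kappa|\le1$. The same formula holds for $v_M$. By
Minkowski's inequality, \eqref{free} and H\"older's inequality in $t'$,
\[
  \|u_Nv_M\|_{L^2(I\times\T)}
  \lesssim N^{-\frac12}M^\de\cdot N^{\frac14}[u]_{N,I}\cdot N^{\frac14}[v]_{M,I}.
\]
We divide $J$ into such intervals, add the squares, and apply the
Cauchy--Schwarz inequality. This proves \eqref{bil}, and \eqref{L4} is the case
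$u=v$, $M=N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_mod}]
Let $\gamma_K=K^{s_0}[z]_{K,[-1,2]}$, so that
$\|\gamma\|_{\ell^4}\lesssim\|z\|_{Y^{s_0}(\R)}$ by \eqref{l4}. We apply
\eqref{L4} to $z$, $\p_xz$ and $Lz$, and Bernstein's inequality to $\D z_K$. Since
$\p_tz_K=\D z_K-Lz_K$, this yields
\[
  \|z_K\|_{L^4}+K^{-1}\|\p_xz_K\|_{L^4}+K^{-1-\al}\|\p_tz_K\|_{L^4}
  \lesssim K^{-\beta}\gamma_K .
\]
The mean of $z$ is a compactly supported Lipschitz function of $t$. It obeys the
same bound as $z_1$ once we add $\|z\|_{Y^{s_0}(\R)}$ to $\gamma_1$. The left side
of \eqref{mod} is therefore bounded by a constant times
\begin{multline*}
  \sum_K\min\big(1,K^{1+\al}|h|+K|y|\big)K^{-\beta}\gamma_K\\
  \le\big(1+M^{1+\al}|h|+M|y|\big)\sum_K\min(1,K/M)K^{-\beta}\gamma_K .
\end{multline*}
Define $M^{-\beta}\om_M$ to be the last sum. As $0<\beta<1$, Young's inequality
gives $\|\om\|_{\ell^4}\lesssim\|\gamma\|_{\ell^4}$.
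\end{proof}

\section{Estimate for the Difference}\label{sec_diff}

\subsection{Preliminary Technical Estimates}

\begin{lem}\label{lem_res}
There are $N_0\ge1$ and $c_0>0$ such that, if $N\ge N_0$, $l\ge N$ and $k\ge M$,
then
\[
  p(k+l)-p(k)-p(l)\ge4\La,\qquad\text{where }\La:=c_0N^\al M .
\]
\end{lem}

\begin{proof}
The left side equals $\int_0^k(p'(y+l)-p'(y))\,dy$. Let $y\ge0$ and $l\ge2\xi_0$.
The assumption on $p''$ gives $p'(y+l)-p'(y+l/2)\gtrsim l^\al$. Also
$p'(y+l/2)-p'(y)\ge-\sup_{[0,\xi_0]}|p'|$, because $p'$ is positive and increasing
on $[\xi_0,\I[$. So the integrand is $\gtrsim l^\al$ for large $l$.
\end{proof}

The next lemma replaces the expansion of the nonlinearity. For a set
$S\subset\R\times\Z$ we write $P_S=\F^{-1}\1_S\F$.

\begin{lem}\label{lem_comp}
Let $\Phi$ be smooth with $\Phi(0)=0$. Let $z$ and $\om$ be as in Corollary
\ref{cor_mod}, with $\|z\|_{Y^{s_0}(\R)}\le A$. For $M\le N$, set
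\[
  S=\{(\tau,\xi):\ N\le\xi\le4N,\ |\tau-p(\xi)|\ge\La/2\}.
\]
Then
\begin{equation}\label{comp}
  \|P_S\Phi(z)\|_{L^2(\R\times\T)}
  \le C_A\big((NM)^{-\beta}\om_N\om_M+N^{-s_0}M^{-1}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\Delta z=z(t,x+1/N)-z(t,x)$. The symbol $e^{i\xi/N}-1$ of $\Delta$ is bounded
away from zero on $[N,4N]$, so it suffices to estimate $P_S\Delta(\Phi(z))$. We
have
\[
  \Delta(\Phi(z))=b\,\Delta z,\qquad b=\int_0^1\Phi'(z+\mu\Delta z)\,d\mu .
\]
Here $z+\mu\Delta z$ is a convex combination of two translates of $z$, and $\Phi'$
is Lipschitz on the convex hull of the range of $z$. Hence $|b|\le C_A$, and $b$
satisfies \eqref{mod} with an additional factor $C_A$. For a small $\e>0$, put
\[
  b^\flat(t,x)=\iint_{\R^2}\phi(h)\phi(y)\,
  b\Big(t-\frac h{\e M^{1+\al}},\,x-\frac y{\e M}\Big)\,dh\,dy .
\]
Then $|b^\flat|\le C_A$, and $\F b^\flat$ is supported where
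$|\tau|\le\e M^{1+\al}$ and $|\xi|\le\e M$. By \eqref{sizep} we can fix
$\e\le\frac12$, depending only on $p$, so that every point whose difference with a
point of $S$ lies in this box belongs to
\[
  S'=\{(\tau,\xi):\ N/2\le\xi\le5N,\ |\tau-p(\xi)|\ge\La/4\}.
\]
Indeed, such a shift changes $\tau-p(\xi)$ by $O(\e N^\al M)$. It follows that
\[
  P_S(b\,\Delta z)=P_S\big((b-b^\flat)\Delta z\big)
  +P_S\big(b^\flat\,\Delta P_{S'}z\big).
\]
By \eqref{mod} and Minkowski's inequality,
$\|b-b^\flat\|_{L^4}\le C_AM^{-\beta}\om_M$ and
$\|\Delta z\|_{L^4}\lesssim N^{-\beta}\om_N$. This bounds the first term. For the
second one, since $\al\ge1$,
\[
  \|P_{S'}z\|_{L^2}\lesssim\La^{-1}N^{1-s_0}\|\D z\|_{L^2(\R;H^{s_0-1})}
  \lesssim A\,N^{-s_0}M^{-1}.\qedhere
\]
\end{proof}

We can now prove the trilinear estimate on which everything else depends.

\begin{prop}\label{prop_tri}
Let $\Phi$ be smooth and $0<T\le1/N_0$. Let $z$ be real with
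$\|z\|_{Y^{s_0}_T}\le A$, let $w\in Y^{-1/2}_T\cap L^\I_TL^2$, and set
$W=\sum_Nw_N$. Then, for $0\le t_0\le T$,
\begin{equation}\label{tri}
  \bigg|\int_0^{t_0}\!\!\int_\T\Phi(z)W^2\,dx\,dt\bigg|
  \le C_AT^{\de/2}\|w\|_{Y^{-1/2}_T}^2 .
\end{equation}
\end{prop}

\begin{proof}
Since $W^2$ has mean zero, we may assume that $\Phi(0)=0$. We replace $z$ by its
extension \eqref{ext} and normalize $\|w\|_{Y^{-1/2}_T}=1$. Put
$V_K=\1_{[0,t_0]}w_K$, and let $a^N$ be the projection of $\Phi(z)$ onto
$N\le\xi\le4N$. It vanishes for $t\notin[-1,2]$. By \eqref{moser} and Bernstein's
inequality,
\begin{equation}\label{sizes}
  \|a^N\|_{L^\I_tL^2_x}\le C_AN^{-s_0},\qquad
  \|V_K\|_{L^\I_tL^2_x}\lesssim K^{\frac12},\qquad
  \|V_K\|_{L^\I_{t,x}}\lesssim K .
\end{equation}
For $M\le N$, the spatial frequencies of $V_NV_M$ lie in $[N,4N]$. As $\Phi(z)$ is
real, the left side of \eqref{tri} is at most $2\sum_{M\le N}|I_{N,M}|$, where
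\[
  I_{N,M}=\LR{V_NV_M,\,a^N}_{L^2(\R\times\T)} .
\]

\noindent\textbf{Case 1: $N\le1/T$.}
By \eqref{sizes}, $|I_{N,M}|\le C_ATMN^{-\de}$. These terms add up to at most
$C_AT^\de$.

\smallskip
\noindent\textbf{Case 2: $N>1/T$.}
Let $Q$ be the multiplier with symbol $\hat\phi((\tau-p(\xi))/\La)$, that is,
\[
  QV(t)=\int_\R\phi(h)\,U(h/\La)V(t-h/\La)\,dh .
\]
It is bounded on $L^2_{t,x}$ and on $L^\I_tL^2_x$. The symbol of $Q^\perp=1-Q$
vanishes where $|\tau-p(\xi)|\le\La/2$. By Lemma \ref{lem_res}, the Fourier
transform of $QV_N\,QV_M$ is supported where $|\tau-p(\xi)|\ge2\La$, so this
product is orthogonal to $Qa^N$. Therefore
\begin{equation}\label{split}
  I_{N,M}=\LR{V_NV_M,\,Q^\perp a^N}
  +\LR{(Q^\perp V_N)V_M+(QV_N)(Q^\perp V_M),\,Qa^N}.
\end{equation}

For the first term, let $\eta_K=K^{-1/2}[w]_{K,[0,T]}$, so that
$\|\eta\|_{\ell^4}\lesssim T^{1/4}$ by \eqref{l4}. Proposition \ref{prop_bil} gives
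$\|V_NV_M\|_{L^2}\lesssim M^\de(NM)^{1/2}\eta_N\eta_M$, while
$\|Q^\perp a^N\|_{L^2}$ is bounded by the left side of \eqref{comp}. Recalling that
$\beta=\frac{1+\de}2$ and $\de<\frac12$, we obtain
\begin{equation}\label{first}
  |\LR{V_NV_M,\,Q^\perp a^N}|\le
  C_A\Big(\frac MN\Big)^{\frac\de2}(\om_N\eta_N)(\om_M\eta_M)+C_AN^{-\de}.
\end{equation}

For the second term, an integration by parts in time shows that
\[
  i(\tau-p(\xi))\F V_K=\F(\1_{[0,t_0]}\D w_K)
  +\hat w_K(0,\xi)-e^{-it_0\tau}\hat w_K(t_0,\xi).
\]
Since $\La\gtrsim NM\ge M^2$, it follows that for $K\in\{M,N\}$,
\[
  \|Q^\perp V_K\|_{L^2}\lesssim\La^{-1}K^{\frac32}+\La^{-\frac12}K^{\frac12}
  \lesssim K^{\frac12}M^{-1}.
\]
Together with \eqref{sizes} and Bernstein's inequality, this gives
\[
  \|Q^\perp V_N\|_{L^2}\|V_M\|_{L^\I}
  +\|QV_N\|_{L^\I_tL^2_x}\|Q^\perp V_M\|_{L^2_tL^\I_x}\lesssim N^{\frac12}.
\]
As $\|Qa^N\|_{L^2}\le C_AN^{-s_0}$, the second term in \eqref{split} is at most
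$C_AN^{-\de}$.

It remains to sum over $M\le N$ and $N>1/T$. The terms $N^{-\de}$ contribute
$\sum_{N>1/T}N^{-\de}\log(2N)\lesssim T^{\de/2}$. By Young's inequality, the first
term on the right of \eqref{first} contributes at most
\[
  C_A\|\om\eta\|_{\ell^2}^2\le C_A\|\om\|_{\ell^4}^2\|\eta\|_{\ell^4}^2
  \le C_AT^{\frac12}.\qedhere
\]
\end{proof}

\subsection{Estimates for Two Solutions to \eqref{eq1}}

\begin{prop}[Stability in $H^{-1/2}$]\label{prop_diff}
For every $A>0$ there is $T_1(A)\in\,]0,1]$ with the following property. If
$T\le T_1(A)$, and $u,v$ are solutions on $[0,T]$ whose norms in $L^\I_TH^{s_0}$
are at most $A$, then
\begin{equation}\label{diff}
  \sup_{0\le t\le T}\|u(t)-v(t)\|_{H^{-1/2}}\le2\|u(0)-v(0)\|_{H^{-1/2}} .
\end{equation}
\end{prop}

\begin{proof}
Let $T\le1/N_0$. The difference $w=u-v$ solves
\[
  \D w=-\p_x(aw),\qquad a=\int_0^1f'(z^\mu)\,d\mu,\qquad z^\mu=(1-\mu)v+\mu u .
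\]
By \eqref{solY} and \eqref{moser}, $\|z^\mu\|_{Y^{s_0}_T}$ and
$\|a\|_{L^\I_TH^{s_0}}$ are at most $C_A$. Let
$X=\sup_{[0,T]}\|w(t)\|_{H^{-1/2}}$. Lemma \ref{lem_prod} gives
$\|w\|_{Y^{-1/2}_T}\le C_AX$.

The mean $m$ of $w$ is constant in time, and $w=m+W+\overline W$. For $\xi\ge1$,
\[
  \p_t\big(\xi^{-1}|\hat w(\xi)|^2\big)
  =2\im\big(\widehat{aw}(\xi)\,\overline{\hat w(\xi)}\big).
\]
We may integrate in time and sum over $\xi$, because $w$ and $aw$ belong to
$L^\I_TL^2$. Since $a|W|^2$ is real, we get
\begin{align*}
  \|w(t_0)\|_{H^{-1/2}}^2-\|w(0)\|_{H^{-1/2}}^2
  &=4\im\int_0^{t_0}\!\!\int_\T aw\overline W\,dx\,dt\\
  &=-4\im\int_0^{t_0}\!\!\int_\T a\,(mW+W^2)\,dx\,dt .
\end{align*}
Now $|m\int_\T aW\,dx|\le|m|\,\|a\|_{H^{1/2}}\|W\|_{H^{-1/2}}\le C_AX^2$. To the
other term we apply Proposition \ref{prop_tri}, with $\Phi=f'$ and $z=z^\mu$. Thus
\[
  X^2\le\|w(0)\|_{H^{-1/2}}^2+C_AT^{\de/2}X^2,
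\]
and \eqref{diff} follows as soon as $C_AT^{\de/2}\le\frac34$.
\end{proof}

\section{A Priori Estimate}\label{sec_apri}

\subsection{Translations in Time}

\begin{prop}[A priori estimate]\label{prop_apri}
Let $\frac12<r<\frac32$ and $\theta=\frac{r+1/2}{1+\al}\in\,]0,1[$. Let
$T\le T_1(A)$, and let $u$ be a solution on $[0,T]$ with
$\|u\|_{L^\I_TH^{s_0}}\le A$ and $u_0\in H^r$. Then
\begin{equation}\label{apri}
  \sup_{0\le t\le T}\|u(t)\|_{H^r}\le B_r\|u_0\|_{H^r}+C_AT^{1-\theta},
\end{equation}
where $B_r\ge1$ depends only on $r$ and $p$.
\end{prop}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $H^{-1/2}$. By \eqref{moser} we have
$\|\p_xf(u)\|\le C_A$, so that
\begin{equation}\label{duh}
  \|u(t_2)-U(t_2-t_1)u(t_1)\|\le C_A|t_2-t_1|,\qquad t_1,t_2\in[0,T].
\end{equation}
We claim that, for all $t\in[0,T]$ and $h>0$,
\begin{equation}\label{claim}
  \|(U(h)-1)u(t)\|\le2\|(U(h)-1)u_0\|+C_A\min(h,T).
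\end{equation}
If $h\ge t$, this holds because $\|u(t)-U(t)u_0\|\le C_At$. If $h<t$, we apply
\eqref{diff} to the solutions $u(\cdot+h)$ and $u$ on $[0,t-h]$, and use
\eqref{duh} twice:
\begin{align*}
  \|(U(h)-1)u(t)\|=\|u(t)-U(-h)u(t)\|&\le\|u(t)-u(t-h)\|+C_Ah\\
  &\le2\|u(h)-u_0\|+C_Ah\\
  &\le2\|(U(h)-1)u_0\|+C_Ah .
\end{align*}
This proves the claim. Now take the norm of \eqref{claim} in
$L^2(]0,\I[,h^{-1-2\theta}dh)$. Since
$\int_0^\I|e^{ih\lambda}-1|^2h^{-1-2\theta}dh=c_\theta|\lambda|^{2\theta}$ for
real $\lambda$, we find
\[
  \big\||L|^\theta u(t)\big\|\le2\big\||L|^\theta u_0\big\|+C_AT^{1-\theta},
\]
where $|L|^\theta$ has symbol $|p(\xi)|^\theta$. Also $\|u(t)\|\le2\|u_0\|$, by
\eqref{diff} with $v=0$. Finally, \eqref{sizep} shows that
$\|\varphi\|+\||L|^\theta\varphi\|\sim\|\varphi\|_{H^r}$.
\end{proof}

\subsection{Estimates for Smooth Solutions}

\begin{prop}\label{prop_tame}
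For every $R>0$ there are $A=A(R)$ and $T=T(R)\in\,]0,T_1(A)]$ such that, if
$u_0\in H^\I$ and $\|u_0\|_{H^{s_0}}\le R$, then the solution in Lemma
\ref{lem_smooth} satisfies $T^*>T$ and $\|u\|_{L^\I_TH^{s_0}}\le A$. Moreover, for
each $s\ge s_0$ there is $r>s$ such that
\begin{equation}\label{tame}
  \|u\|_{L^\I_TH^r}\le C\,(1+\|u_0\|_{H^r}),
\end{equation}
where $C$ depends only on $s$, $R$ and an upper bound for $\|u_0\|_{H^s}$.
\end{prop}

\begin{proof}
Let $A=B_{s_0}R+2$. Choose $T\le T_1(A)$ so that the last term in \eqref{apri},
with $r=s_0$, is at most $1$. On any subinterval $[0,T']$ of $[0,T]\cap[0,T^*[$,
the bound $\|u(t)\|_{H^{s_0}}\le A$ then improves to
$\|u(t)\|_{H^{s_0}}\le A-1$. By continuity it holds on all of
$[0,T]\cap[0,T^*[$.

Let $T'\le T$ with $T'<T^*$. By \eqref{apri} with $r=\frac75$, and by
\eqref{solY},
\begin{equation}\label{75}
  \|u\|_{Y^{7/5}_{T'}}\le C_A(1+\|u_0\|_{H^{7/5}}).
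\end{equation}
We apply Bernstein's inequality and \eqref{L4} to the extension \eqref{ext} of
$u|_{[0,T']}$. Since $\frac54+\frac\de2\le\frac{11}8<\frac75$,
\[
  \|\p_xu\|_{L^4_{T'}L^\I}\lesssim\sum_NN^{\frac54+\frac\de2}[\tilde u]_{N,[-1,2]}
  \lesssim\|u\|_{Y^{7/5}_{T'}} .
\]
Now \eqref{classical} and Gronwall's lemma give, for every integer $k\ge2$,
\begin{equation}\label{Hk}
  \|u\|_{L^\I_{T'}H^k}\le C(k,R,\|u_0\|_{H^{7/5}})\,\|u_0\|_{H^k},
\end{equation}
uniformly in $T'$. The case $k=2$ shows that $T^*>T$. If $s<\frac75$, then
\eqref{tame} holds with $r=\frac75$ by \eqref{75}. If $s\ge\frac75$, it holds with
any integer $r>s$ by \eqref{Hk}.
\end{proof}

\section{Local Well-Posedness}\label{sec_lwp}

\begin{proof}[Proof of Theorem \ref{theo1}]
Fix $s\ge s_0$.

\smallskip
\noindent\textbf{Uniqueness.}
Consider two solutions in $L^\I(]0,T[;H^s)$ with the same datum, where $T$ is
arbitrary, and let $A$ bound their norms. Proposition \ref{prop_diff}, applied on
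consecutive intervals of length at most $T_1(A)$, shows that they coincide.

\smallskip
\noindent\textbf{Existence.}
Let $u_0\in H^s$ with $\|u_0\|_{H^{s_0}}\le R$, and take $A$, $T$ and $r$ from
Proposition \ref{prop_tame}. Let $u^{(K)}$ be the smooth solution on $[0,T]$ with
datum $\Pi_Ku_0$. These solutions are bounded by $A$ in $L^\I_TH^{s_0}$, and by
\eqref{diff} they form a Cauchy sequence in $C([0,T];H^{-1/2})$. By interpolation
they converge uniformly on $[0,T]\times\T$. The limit $u$ is therefore a solution
with datum $u_0$, and $\|u\|_{L^\I_TH^{s_0}}\le A$.

\smallskip
\noindent\textbf{Continuity in time and in the datum.}
Write $P_Ku=P_Ku^{(K)}+P_K(u-u^{(K)})$. By \eqref{tame} and \eqref{diff},
\[
  \|P_Ku\|_{L^\I_TL^2}\le CK^{-r}\big(1+\|\Pi_Ku_0\|_{H^r}\big)
  +CK^{\frac12}\|u_0-\Pi_Ku_0\|_{H^{-1/2}} .
\]
Hence $K^s\|P_Ku\|_{L^\I_TL^2}\le C\,e_K(u_0)$, where $C$ is uniform on bounded
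subsets of $H^s$ and
\[
  e_K(u_0)=K^{s-r}+\sum_N\min\Big\{\Big(\frac NK\Big)^{r-s},
  \Big(\frac KN\Big)^{s+\frac12}\Big\}N^s\|P_Nu_0\|_{L^2}.
\]
By Young's inequality, $u_0\mapsto(e_K(u_0))_K$ is continuous from $H^s$ to
$\ell^2$. It maps compact sets to compact sets, so
\begin{equation}\label{tails}
  \lim_{K\to\I}\|u-\Pi_Ku\|_{L^\I_TH^s}=0,
\end{equation}
uniformly for $u_0$ in any compact subset of
$\{u_0\in H^s:\|u_0\|_{H^{s_0}}\le R\}$. For fixed $K$, the function $\Pi_Ku$
belongs to $C([0,T];H^s)$, and by \eqref{diff} it depends continuously on $u_0$ in
this space. A convergent sequence together with its limit is compact. Thus
\eqref{tails} shows that $u\in C([0,T];H^s)$ and that $u_0\mapsto u$ is continuous.

Finally, $T(R)$ does not depend on $s$. We may take for $g$ any smooth, positive,
decreasing function such that $g\le T(n)$ on $[n-1,n]$ for every integer $n\ge1$.
\end{proof}

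\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem_prod}]
By duality it suffices to prove the same bound with $H^{1/2}$ in place of
$H^{-1/2}$. From
$\LR{k+l}^{1/2}\lesssim\LR l^{1/2}+\LR k^{s_0}\LR l^{-\de}$ and Young's inequality,
\[
  \|ab\|_{H^{1/2}}\lesssim\|\hat a\|_{\ell^1}\|b\|_{H^{1/2}}
  +\|a\|_{H^{s_0}}\|\LR\cdot^{-\de}\hat b\|_{\ell^1}
  \lesssim\|a\|_{H^{s_0}}\|b\|_{H^{1/2}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_smooth}]
The mean of $u$ is conserved, and $L$ is skew-adjoint and commutes with $\p_x$.
For a smooth solution we thus have
\[
  \frac{d}{dt}\|u\|_{H^k}^2=\int_\T\p_x(f'(u))(\p_x^ku)^2dx
  -2\int_\T\big([\p_x^k,f'(u)]\p_xu\big)\,\p_x^ku\,dx .
\]
Then \eqref{classical} follows from Moser's inequalities
\cite[Chapter 13, \S3]{Taylor}:
\begin{gather*}
  \|[\p_x^k,a]b\|_{L^2}\lesssim\|\p_xa\|_{L^\I}\|b\|_{H^{k-1}}
  +\|\p_xa\|_{H^{k-1}}\|b\|_{L^\I},\\
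  \|\p_xf'(u)\|_{H^{k-1}}\le C(k,\|u\|_{L^\I})\|u\|_{H^k}.
\end{gather*}
The same computation applies to the ordinary differential equations
$\D u+\Pi_K\p_xf(u)=0$, $u=\Pi_Ku$, with data $\Pi_Ku_0$. Since
$H^2\subset W^{1,\I}$, their solutions and the time derivatives of these solutions
are bounded in every $H^k$, uniformly in $K$, on an interval that depends only on
an upper bound for $\|u_0\|_{H^2}$. The Arzel\`a--Ascoli theorem provides a smooth
solution on this interval. Repeating the construction gives the alternative for
$T^*$.
\end{proof}

\end{document}
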